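\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}

\title{Tur\'an numbers for disjoint paths in connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a disjoint union of paths with $k$ vertices in total, where $k$ exceeds an absolute constant. We determine the maximum number of edges in a connected $F$-free graph of order $n$ for every $n\ge k$, with no condition on the number or the parities of the paths. For these forests this extends the theorem of Kopylov on one path and the results of Yuan and Zhang on forests with at most one odd path. We also solve the problem for $t$-connected graphs in two ranges: for all $n\ge k$ if every odd path of $F$ has more than $2t+1$ vertices, and for arbitrary $F$ if $k$ and $n-k$ exceed a constant depending only on $t$. The proofs rest on a stability theorem for linear forests.
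\end{abstract}

\section{Introduction}

All graphs are finite and simple. We write $|G|$, $e(G)$ and $\delta(G)$ for the order, size and minimum degree of $G$, and $N(D)$ for the set of vertices outside $D$ with a neighbour in $D$. Disjoint union and join are written $G\cup H$ and $G+H$. The path $P_k$ has $k$ vertices, and it is \emph{odd} if $k$ is odd. A \emph{linear forest} is a disjoint union of paths with at least two vertices each.

The Tur\'an number $ex(n,F)$ is the largest size of an $F$-free graph of order $n$. Let $ex_t(n,F)$ be the same maximum over $t$-connected graphs, and put $ex_{con}=ex_1$. The following symbols are used throughout.

\begin{definition}
Let $F$ be a linear forest of order $k$ whose odd components have orders $2l_1+1\le\dots\le 2l_q+1$, with $l_1=\infty$ if $q=0$. Put $h=(k-q)/2$ and $d=h-1$, so that $q\le h$. For $n\ge k$ put
$$\sigma=n-k+1,\qquad f(t)=\binom{k-1-t}{2}+t(\sigma+t).$$
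For $n\ge d$ put $s(n)=\binom n2-\binom{n-d}{2}$. Finally, let $c(n)=\lfloor (n-d)/2\rfloor$ if all components are $P_3$, let $c(n)=1$ if all are odd but not all are $P_3$, and let $c(n)=0$ otherwise.
\end{definition}

Erd\H{o}s and Gallai \cite{EG} bounded $ex(n,P_k)$, and Faudree and Schelp \cite{FS} found its exact value. The connected problem was solved by Kopylov, and again by Balister, Gy\H{o}ri, Lehel and Schelp.

\begin{theorem}[\cite{BGLS,Ko}]\label{kop}
For $n\ge k\ge4$, $ex_{con}(n,P_k)=\max\{f(1),f(\lfloor k/2\rfloor-1)\}$.
\end{theorem}

For connected graphs of minimum degree at least $t$, the term $f(1)$ can be replaced by $f(t)$. This is the path form of a conjecture of Woodall \cite{Wo}; see Ma and Ning \cite{MN}. For several paths and large $n$, Bushaw and Kettle and then Lidick\'y, Liu and Palmer proved the following.

\begin{theorem}[\cite{BK,LLP}]\label{llp}
If $F$ has at least two components and $n$ is sufficiently large in terms of $F$, then $ex(n,F)=s(n)+c(n)$.
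\end{theorem}

Yuan and Zhang treated all $n$, under a parity condition.

\begin{theorem}[\cite{YZ}]\label{yz}
Let $F$ have components of orders $k_1\ge\dots\ge k_a\ge3$, where $a\ge2$ and $q\le1$. Put $S_i=k_1+\dots+k_i$. For $n\ge k$, $ex(n,F)$ is the largest of $s(n)$ and the numbers $\binom{S_i-1}{2}+ex(n-S_i+1,P_{k_i})$.
\end{theorem}

They deduce this from a bound for connected graphs, which is where the parity condition enters. That bound determines $ex_{con}(n,F)$ when $q\le1$ and $k_a>3$, and they raise the problem of finding $ex_{con}(n,F)$ whenever $q=1$. They also conjectured a formula for $ex(n,F)$ for general $q$. Dong, Ning, Yuan and Zhang \cite{DNYZ} proved it for two paths, again through a bound for connected graphs.

Here we study the problem under a connectivity condition, for any number of odd paths. Short odd paths turn out to change the extremal construction.

\begin{definition}
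Let $\nu(t)$ be the largest $i\in\{0,\dots,q\}$ with $l_1+\dots+l_i\le t$. For $1\le t\le d$ put $\rho=t+\nu(t)+1$ and define $\mu$ as follows.
\begin{itemize}
\item[(a)] If $\nu(t)=t$, then $\mu$ is the minimum of $\lfloor(p-2)/3\rfloor$ over the component orders $p\le3t+2$ not divisible by $3$. If there are none, $\mu=\infty$.
\item[(b)] If $\nu(t)<t$, then $\mu=1$ when $\nu(t)>\nu(t-1)$ and every even component has more than $2l_{\nu(t)}+2$ vertices. Otherwise $\mu=0$.
\end{itemize}
Let $M$ be the graph of order $n-k+\rho$ whose edges form a matching of size $\min\{\mu,\lfloor|M|/2\rfloor\}$, and put
$$H_t=K_t+(K_{k-\rho-t}\cup M).$$
\end{definition}

Thus $e(H_t)=\binom{k-\rho}{2}+t(n-k+\rho)+e(M)$. In particular $e(H_d)=s(n)+c(n)$, and $e(H_t)=f(t)$ for $t<l_1$. Our main result is the following.

\begin{theorem}\label{main}
There are an absolute constant $k_0$ and constants $C_t$ depending only on $t$ with the following property. Let $F$ be a linear forest of order $k\ge k_0$, let $n\ge k$ and let $1\le t\le d$. Then
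$$ex_t(n,F)=\max\{e(H_t),e(H_d)\}$$
in each of the cases
\begin{center}
{\rm(i)} $t=1$;\qquad {\rm(ii)} $t<l_1$;\qquad {\rm(iii)} $k\ge C_t$ and $n\ge k+C_t$.
\end{center}
In case {\rm(ii)} the same formula holds for connected graphs of minimum degree at least $t$.
\end{theorem}

\begin{corollary}\label{con}
Let $n\ge k\ge k_0$. If $P_3$ is not a component of $F$, then
$$ex_{con}(n,F)=\max\left\{\binom{k-2}{2}+n-k+2,\ s(n)+c(n)\right\}.$$
If $P_3$ is a component of $F$, then
$$ex_{con}(n,F)=\max\left\{\binom{k-3}{2}+n-k+3+\eta,\ s(n)+c(n)\right\}.$$
Here $\eta=0$ if $P_2$ or $P_4$ is a component, $\eta=1$ if neither is but $P_5$ is, and $\eta=\lfloor(n-k+3)/2\rfloor$ otherwise.
\end{corollary}

Call a graph $G$ of order $n\ge k$ \emph{$t$-reducible} if it can be reduced to $k-1-t$ vertices by repeatedly deleting a vertex of current degree at most $t$. The remaining set is a \emph{kernel}. In this case $e(G)\le f(t)$ and $\delta(G)\le t$, and the kernel contains every subgraph of minimum degree greater than $t$. The main step is a stability theorem.

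\begin{theorem}\label{stab}
Let $n\ge k\ge k_0$, and let $1\le b\le d$ be an integer with $b<l_1$ or $b\le h/100$. Every connected $F$-free graph of order $n$ with more than $\max\{f(b),s(n)+c(n)\}$ edges is $t$-reducible for some $1\le t<b$.
\end{theorem}

Section 2 collects the tools. Theorem \ref{stab} is proved in Section 3 and Theorem \ref{main} in Section 4. Section 5 describes what is left open.

\section{Observations and Lemmas}

\subsection{Two observations}

\begin{observation}\label{lower}
$H_t$ is $t$-connected and $F$-free.
\end{observation}

\begin{proof}
Connectivity is clear. A copy of $F$ would use at least $\rho$ vertices of $M$. A component using $i$ vertices of $K_t$ meets $M$ in at most $i+1$ subpaths, each of order one or two. Call it \emph{full} if there are $i+1$. Its order is then $2i+1+g$, where $g$ is the number of edges of $M$ that it uses.

In case (a), a component with more than $2i$ vertices in $M$ is full and has $g\in\{i,i+1\}$. Its order $p$ is $3i+1$ or $3i+2$, and $g=\lfloor(p-2)/3\rfloor+1>\mu$, which is impossible. So at most $2t<\rho$ vertices of $M$ are used.

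In case (b) write $\nu=\nu(t)$. The number of vertices used in $M$ is at most $t$, plus the number of full components, plus the number of edges used in $M$. If no edge of $M$ is used, the full components are odd and there are at most $\nu$ of them. Otherwise $\mu=1$ and $t=l_1+\dots+l_\nu$. If the edge of $M$ lies in a component that is not full, there are at most $\nu(t-1)=\nu-1$ full components. If it lies in a full component, that component is even and uses more than $l_\nu$ vertices of $K_t$, leaving room for at most $\nu-2$ other full components. In all cases at most $t+\nu<\rho$ vertices of $M$ are used.
\end{proof}

Direct calculation gives
\begin{align}
f(t)-s(n)&=\binom{h+q-t}{2}-(d-t)(\sigma+t),\label{e1}\\
f(i)-f(i+1)&=k-3-\sigma-3i.\label{e2}
\end{align}

\begin{observation}\label{mono}
If $1\le b\le t\le d-q$, then $f(t)\le\max\{f(b),s(n)\}$.
\end{observation}

\begin{proof}
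We have $h+q-t-1\le2(d-t)$. So if $f(t)>s(n)$, then \eqref{e1} gives $\sigma+t<h+q-t$. Hence \eqref{e2} is positive for all $i<t$.
\end{proof}

\subsection{Several lemmas}

We use three classical facts. A connected graph $G$ has a path of order $\min\{|G|,2\delta(G)+1\}$. For an integer $l\ge1$, a graph $G$ with more than $l|G|$ edges contains $P_{2l+2}$, and it also contains a cycle of length at least $2l+1$ \cite{EG}. We also need two known results.

\begin{lemma}[Kopylov \cite{Ko}]\label{red}
A connected $P_k$-free graph of order $n\ge k\ge4$ is $t$-reducible for some $1\le t\le\lfloor k/2\rfloor-1$.
\end{lemma}

This is Kopylov's disintegration theorem, as stated in \cite[Theorem 5.1]{FKL}, applied to an edge-maximal supergraph of $G+K_1$ with no cycle of length at least $k+1$.

\begin{lemma}[H\"aggkvist and Thomassen \cite{HT}]\label{ht}
Any $j$ independent edges of a $(j+1)$-connected graph lie on a cycle.
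\end{lemma}

Put $\eps(G)=e(G)-s(|G|)$ and $\eps(Y)=\eps(G[Y])$. If $|Y|=h+w$, then
\begin{equation}\label{e3}
\eps(Y)=\binom{w+1}{2}-(\text{number of non-adjacent pairs in }Y).
\end{equation}
The next two lemmas are variants of the degree conditions of Johansson \cite{Jo} and of Egawa and Ota \cite{EO}. We prove them in the form we need. The counts with three vertices in Lemmas \ref{core} and \ref{lift} follow a standard method; see for example \cite{EHKS}.

\begin{lemma}\label{greedy}
Let $P$ be a path in $G$, and let $U$ be a set of vertices off $P$, each with at least $h$ neighbours on $P$. If $|P|+|U|\ge k$, then $F\subseteq G$.
\end{lemma}

\begin{proof}
As long as some vertex of $U$ is adjacent to an end of $P$ or to two consecutive vertices of $P$, move it into $P$. If $U$ becomes empty, we are done. Otherwise $|P|\ge2h+1$. Take a component $P_p$ of $F$ and embed it on the first $p$ vertices of $P$. Each vertex of $U$ has at most $\lfloor p/2\rfloor$ neighbours there, so we finish by induction on the number of components.
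\end{proof}

\begin{lemma}\label{core}
Let $G$ be connected of order $n\ge k$, with $\delta(G)\ge h\ge4$ and $\eps(G)>c(n)$. Then $F\subseteq G$.
\end{lemma}

\begin{proof}
Suppose not. Let $P=v_1\dots v_p$ be a longest path and let $U=V(G)\setminus V(P)$. Then $p<k$, and $U$ spans an edge by Lemma \ref{greedy}. The vertices of
$$A=\{v_i:v_1v_{i+1}\in E(G)\}\quad\text{and}\quad B=\{v_i:v_pv_{i-1}\in E(G)\}$$
are ends of paths spanning $V(P)$, so they lie outside $T=N(U)$. If $v\in A\cap B$, then $V(P)\setminus\{v\}$ spans a cycle, and a nontrivial component of $G[U]$ extends this cycle to a path of order $p+1$. So $A\cap B=\emptyset$. With $\tau=p-2h$ we obtain $1\le|T|\le\tau\le q-1$.

Take odd components of $F$ in increasing order until their total order is at least $k-p=q-\tau$. Fewer than $q$ are taken. Hence, if the last has order $2l+1$, then $h-q\ge2(l-1)$, and their total order is at most $q-\tau+2l\le h-\tau+2$. The rest of $F$ fits into $P$, so $G[U]$ has no path of order $h-\tau+2$. As $\delta(G[U])\ge h-\tau\ge1$, every component of $G[U]$ is a clique of order $z=h-\tau+1\ge2$. Moreover $|T|=\tau$, and each vertex of $U$ is adjacent to all of $T$ and has degree $h$.

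Each of the $\tau+1$ intervals of $P-T$ can be replaced by such a clique. Therefore $2h\ge(\tau+1)z=2h+(\tau-1)(h-1-\tau)$. So $\tau\in\{1,h-1\}$, and all intervals have order $z$. Applying the argument to the longest paths obtained by these replacements shows that all vertices outside $T$ have degree $h$. Thus $2e(G)\le\tau(n-1)+h(n-\tau)$. If $\tau=1$, then $n\ge3h+1$ and this gives $\eps(G)<0$. If $\tau=h-1$, then $q=h$, so all components of $F$ are $P_3$, and it gives $\eps(G)\le(n-d)/2$. Both are contradictions.
\end{proof}

Let $G^Y$ be obtained from $G$ by making $Y$ a clique.

\begin{lemma}\label{lift}
Let $Y\subseteq V(G)$ satisfy $|Y|=h+w<k$, $w\ge2q+10$, $\delta(G[Y])\ge h$ and $\eps(Y)\ge0$. If $P_k\subseteq G^Y$, then $F\subseteq G$.
\end{lemma}

\begin{proof}
Put $m=k-|Y|=h+q-w$. A cut of $G[Y]$ of size $\tau\le m+1$ leaves two sides of order at least $h+1-\tau$. It therefore gives at least
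$$(h+1-\tau)(w-1)\ge(w-q)(w-1)>\binom{w+1}2$$
non-adjacent pairs, contrary to \eqref{e3}. So $G[Y]$ is $(m+2)$-connected.

We may assume that the given $P_k$ has an edge inside $Y$. Take a subpath $R$ containing this edge such that $X=V(R)\setminus Y$ has exactly $m$ vertices. Let $G_1$ be the union of $G[Y]$, the edges of $R$ meeting $X$, and an edge $e_0$ joining the ends of $R$. Then $|G_1|=k$, and the vertices of $X$ have degree two in $G_1$. The edges meeting $X$ form disjoint paths with ends in $Y$. If there are $j$ such paths, with $i$ interior vertices in $Y$ altogether, then $i+j\le m$. Delete these $i$ vertices from $G[Y]$ and represent each path by an edge. Lemma \ref{ht} then shows that $G_1$ has a cycle containing $X$. Let $C$ be a longest such cycle, with an orientation. If $G_1-C$ has no edges, we open $C$ (at $e_0$, if $e_0$ is on $C$) and apply Lemma \ref{greedy}.

Suppose instead that $G_1-C$ has a component $D$ with $|D|\ge2$. Call a vertex of $C$ in $Y$ \emph{good} if its successor is in $Y$, and \emph{bad} otherwise. There are at most $m$ bad vertices and at least one good vertex. If there were just one good vertex, then $|V(C)\cap Y|\le m+1$ and $D=G_1-C$. The good vertex and its successor would both have neighbours in $D$, and $C$ could be extended. So there are at least two. Since $G[Y]$ minus the bad vertices is $2$-connected, two disjoint edges join $D$ to good vertices.

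Consequently, among the good vertices with a neighbour in $D$, some cyclically consecutive two are joined to distinct vertices of $D$. Write $C=v_1\dots v_p$ so that these are $v_j$ and $v_p$, with neighbours $u\ne u'$ in $D$ respectively, and no good $v_i$ with $j<i<p$ has a neighbour in $D$. Let $Q$ be a path in $D$ from $u'$ to $u$. By maximality, $v_1$ and $v_{j+1}$ have no neighbour in $D$ and no common neighbour off $C$. So $u,v_1,v_{j+1}$, which all lie in $Y$, have disjoint neighbourhoods off $C$. With $\sim$ denoting adjacency in $G_1$, consider
\begin{align*}
I_0&=\{2\le i\le j-2: v_i\text{ is good},\ v_i\sim u\},\\
I_1&=\{2\le i\le j-2: v_{i+1}\sim v_{j+1}\},& I_2&=\{2\le i\le j-2: v_{i+2}\sim v_1\},\\
I_3&=\{j<i<p: v_i\sim v_1\},& I_4&=\{j<i<p: v_{i+1}\sim v_{j+1}\}.
\end{align*}
An index $i$ in $I_0\cap I_1$, $I_0\cap I_2$, $I_1\cap I_2$ or $I_3\cap I_4$ would give, respectively, the cycle
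\begin{align*}
&v_1\dots v_i\,u\,v_j\dots v_{i+1}\,v_{j+1}\dots v_p\,v_1, &&v_p\,Q\,v_i\dots v_1\,v_{i+2}\dots v_p,\\
&v_p\,Q\,v_j\dots v_{i+2}\,v_1\dots v_{i+1}\,v_{j+1}\dots v_p, &&v_p\,Q\,v_j\dots v_1\,v_i\dots v_{j+1}\,v_{i+1}\dots v_p.
\end{align*}
Each is longer than $C$ and contains $X$; the second omits only $v_{i+1}\in Y$. So the five sets are disjoint. They count all but at most $m+3$ neighbours of $u$ on $C$, and all but at most three neighbours on $C$ of each of $v_1$ and $v_{j+1}$. Hence
$$3h\le(p+m+9)+(k-p)=3h+2q+9-w,$$
a contradiction.
\end{proof}

The last lemma lets us remove the odd paths one at a time.

\begin{definition}
A \emph{frame} for $F$ consists of an $F$-free graph $G$ of order $n\ge k$ with $\eps(G)>c(n)$, a nonempty set $Y$ with $\delta(G[Y])\ge h$, and an ordering of $V(G)$ starting with $Y$ in which each $x\in X=V(G)\setminus Y$ has $a(x)\le d$ earlier neighbours. We put
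$$w=|Y|-h,\qquad m=k-|Y|=h+q-w,\qquad \Delta=\sum_{x\in X}(d-a(x)).$$
A path is \emph{light} if it has $2l_1+1$ vertices, at most $l_1$ of them in $Y$.
\end{definition}

In a frame, $|X|=\sigma+m-1$ and $\eps(G)=\eps(Y)-\Delta$. In particular $\Delta<\eps(Y)\le\binom{w+1}2$.

\begin{lemma}\label{step}
If $q\ge2$ and a frame for $F$ has a light path, then $F-P_{2l_1+1}$ has a frame with the same $w$ and $\sigma$ and with no larger $\Delta$.
\end{lemma}

\begin{proof}
Write $l=l_1$, and let $Q=v_1\dots v_{2l+1}$ be the lexicographically last light path. Suppose that $x\in X\setminus V(Q)$ has $l+1$ earlier neighbours on $Q$. These include $v_1$ or two consecutive vertices. Put $x$ before $v_1$, or between those two vertices, and drop $v_{2l+1}$. This gives a later light path. So every such $x$ has at most $l$ earlier neighbours on $Q$.

Delete $Q$. Then move further vertices from $Y$ to the front of $X$ until $Y$ has lost exactly $l$ vertices. The new set $Y$ has minimum degree at least $h-l$, and each moved vertex has at least $h-l$ neighbours in it. Finally, delete edges from vertices of the new $X$ to earlier vertices so as to cap each $a(x)$ at $d-l$. For the new forest, $h$ and $d$ are smaller by $l$. Hence $w$ and $\sigma$ are unchanged, $\Delta$ does not increase, and $\eps(Y)$ does not decrease, by \eqref{e3}. As $q\ge2$ and a shortest odd path was removed, $c(n)$ does not increase. The new graph does not contain $F-P_{2l+1}$, so we have a frame.
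\end{proof}

\section{Proof of Theorem \ref{stab}}

Put $C_0=22000$. Fix a sufficiently large absolute constant $h_1$, and let $k_0$ be sufficiently large in terms of $h_1$. Write $h_0\ge k_0/3$ for the value of $h$ for the given forest. Suppose that $G$ satisfies the hypotheses but is not $t$-reducible for any $1\le t<b$.

Repeatedly delete vertices of degree at most $d$. Since $\eps(G)>0$, a nonempty set $Y$ remains. Listing the other vertices in reverse order of deletion gives a frame.

\medskip\noindent{\bf Claim 1.} \emph{This frame has $m\ge1$ and $w\le2q+9$.}

If $|Y|\ge k$, contract each component of $G-Y$ into a neighbour in $Y$. The result contains $F$ by Lemma \ref{core}. A graph with an $F$-minor contains $F$, so this is impossible, and $m\ge1$.

If $w\ge2q+10$, then $G^Y$ is $P_k$-free by Lemma \ref{lift}. By Lemma \ref{red} it is $t$-reducible for some $t\le k/2-1<|Y|-1$. The kernel contains $Y$, so $t\le m-1\le d-q$. Now $G$ is also $t$-reducible, so $t\ge b$ and $e(G)\le f(t)$. This contradicts Observation \ref{mono}.

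\medskip\noindent{\bf Claim 2.} \emph{Either $l_1>h_0/100$ or $\sigma>h_0/3$. Moreover,}
\begin{equation}\label{e4}
\Delta\le0.48\,\sigma w+C_0.
\end{equation}

If $b>h/100$, then $l_1>h/100$, so $q<100$ and $\Delta\le\binom{208}{2}<C_0$. Now let $b\le h/100$. By Lemma \ref{red}, $G$ is $t$-reducible for some $b\le t\le k/2-1$. Since $f(t)>f(b)$, summing \eqref{e2} gives
\begin{equation}\label{e5}
\sigma>k-\tfrac32(t+b+1)\ge\tfrac k4-\tfrac32b>\tfrac h3.
\end{equation}
If $\sigma\ge1.05(w+1)$, then \eqref{e4} follows from $\Delta\le\binom{w+1}2$. Otherwise $\sigma<2.1q+10.5$, and the first inequality of \eqref{e5} yields
$$h+q-t<1.74q-0.32h+8\le1.5q.$$
List $Y$ with its kernel vertices first and the others in reverse order of their deletion in the $t$-reduction. The first $h$ vertices span at most $s(h)$ edges. If the $(h+i)$th vertex is in the kernel, then $i\le h+q-1-t$ and it has at most $d+i$ earlier neighbours. Otherwise it has at most $t\le d+q/2$. Therefore
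$$\eps(Y)\le w\max\{(h+q-t)/2,\ q/2\}\le0.75qw.$$
On the other hand, $e(G)>f(b)$ and \eqref{e1} give
$$h\sigma+\eps(G)>\binom{h+q-b}{2}-hb\ge0.47(h+q)^2\ge1.88hq.$$
Suppose that $\Delta>0.48\sigma w$. As $w<2h$, we obtain
$$h\sigma+\eps(G)\le\frac{h}{0.48w}\,(\Delta+\eps(G))=\frac{h\,\eps(Y)}{0.48w}\le1.6hq,$$
a contradiction. This proves Claim 2.

\medskip
We now apply Lemma \ref{step} repeatedly. From here on, $F,G,Y$ and their parameters refer to the current frame. The numbers $w$ and $\sigma$ never change, and Claim 2 stays true. We stop at the first frame satisfying one of
\begin{center}
(S1) $m\le-2$;\qquad (S2) $q\le1$;\qquad (S3) $h\le h_1$;\qquad (S4) $2q+10\le w\le3h/4$.
\end{center}
A step at most halves $h$, so every frame reached has $h>h_1/2$. Thus $h$ is always large.

\medskip\noindent{\bf Claim 3.} \emph{Every frame reached with $m\ge-1$ has $w\le2q+11$ or $q\ge h/17$.}

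Suppose that $w\ge2q+12$. Let $h^*,q^*$ belong to the first frame with $w\ge2q^*+10$. By Claim 1, $w\le2q^*+11$. That frame is therefore an earlier one and we did not stop there, so $w>3h^*/4\ge3h/4$. Since $h-q$ never increases, $h-q\le h^*-q^*<5w/6+6$. Together with $h+q\ge w-1$, this gives $q>w/12-4\ge h/17$.

\medskip\noindent{\bf Claim 4.} \emph{A frame at which we do not stop has a light path.}

Suppose not, and write $l=l_1$. Let $B$ be $G$ without the edges inside $Y$. Any path of $B$ of order $2l+1$ starting in $X$ is light, so $B$ is $P_{2l+2}$-free. Thus $d|X|-\Delta=e(B)\le ln$, and
\begin{equation}\label{e6}
(d-l)|X|-l|Y|\le\Delta\le0.48\sigma w+C_0.
\end{equation}

If $q\ge h/17$, then $l\le17$, so $\sigma>h/3$ by Claim 2. Also $w\le2h+1$, $|Y|\le3h+1$ and $|X|\ge\sigma-2$. The left side of \eqref{e6} exceeds the right side by at least $(0.04h-19)\sigma-53h-C_0>0$, a contradiction.

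So $q<h/17$. By Claim 3, $w\le2q+11\le h/8$, and hence $m-1\ge0.87h$. If $l\le h/3$, the left side of \eqref{e6} is at least $0.66h\sigma+0.19h^2$, again a contradiction.

If $l>h/3$, then $q=2$, $w\le15$ and $\Delta\le120$. Every vertex of $X$ has an earlier neighbour in $X$ or more than $|Y|/2$ neighbours in $Y$. So $B$ has only one nontrivial component. Since $n\ge4l$, Theorem \ref{kop} gives
$$e(B)\le\max\left\{\binom{2l}2+n,\ ln-\binom{l+1}2\right\}\le ln-\frac{l^2}2.$$
Hence $120\ge(d-l)|X|-l|Y|+l^2/2\ge(l-1)(h-13)-l(h+15)+l^2/2$, which is false. This proves Claim 4.

\medskip
Thus we reach a frame satisfying one of (S1)--(S4). We rule these out in turn, assuming in each case that the earlier ones fail.

\medskip\noindent{\bf Case 1.} (S1) holds. The last step lowered $m$ by $l+1$, where $P_{2l+1}$ is the path removed. If the preceding frame had $q<h/17$, it had $m>0.87h>l+1$, which is impossible. So $l\le17$ and $m\ge-19$.

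By Lemma \ref{core}, $G[Y]$ is disconnected. Then \eqref{e3} gives $(h+1)(w-1)\le\binom{w+1}2$, so $w\ge2h$ and $h-q\le19$. It follows that the components of $F$ other than $P_3$ have at most $95$ vertices in total. Three components of $G[Y]$ would give more than $3h^2>\binom{w+1}2$ non-adjacent pairs, so there are exactly two. They contain paths of order at least $h+1$ each and at least $\min\{|Y|,3h+2\}\ge k+2$ in total. Put the components of $F$ other than $P_3$ on the first path, and fill it with copies of $P_3$, wasting at most two vertices. The rest of $F$ fits on the second path, a contradiction.

\medskip\noindent{\bf Case 2.} (S2) holds. By Claim 3, $w\le13$ and $\Delta\le91$. So $G$ is connected and $\delta(G)\ge d-91$. By Lemma \ref{red}, $G$ is $t$-reducible with $d-91\le t\le d$. For $t<d$ the right side of \eqref{e1} is negative. Hence $t=d$ and $\eps(G)\le q$. This forces $q=1$, $\eps(G)=1$ and $c(n)=0$, so $F$ has an even component. The kernel has $d+2$ vertices, so $G[Y]=K_{d+2}$ and $\Delta=0$.

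Let $G'$ be induced by the first $k=2d+3$ vertices. It is connected, contains $K_{d+2}$, and has minimum degree at least $d$. Lemma \ref{red}, with $k-1$ in place of $k$, shows that $G'$ has a path $P$ of order $2d+2$. This is a longest path. The remaining vertex $x$ has a set $T$ of exactly $d$ neighbours, and the intervals of $P-T$ are $d$ single vertices and one edge. By maximality of $P$, the first vertices of the intervals are pairwise non-adjacent, and so are the last vertices. Therefore $x$ and the $d$ single vertices are all adjacent to every vertex of $T$. In this $K_{d,d+1}$, embed the odd component of $F$ using $l_1\le d$ vertices of $T$. If $l_1<d$, leave unused a vertex of $T$ adjacent to the two-vertex interval. The unused vertices span a path, which holds the rest of $F$. This is a contradiction.

\medskip\noindent{\bf Case 3.} (S3) holds. Now $q\ge2$ and $l_1\le h_1$, so $n\ge\sigma>h_0/3$ by Claim 2. Only finitely many forests have $h\le h_1$. For large $k_0$, the inequality $\eps(G)>c(n)$ therefore contradicts Theorem \ref{llp}.

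\medskip\noindent{\bf Case 4.} (S4) holds. By Lemma \ref{lift}, $G^Y$ is $P_k$-free. Let $G_1$ be its component containing $Y$, and let $j=n-|G_1|$. The $i$th vertex outside $G_1$ contributes at least $d-i+1$ to $\Delta$. As $\Delta<\binom{d+1}2$, we have $j<d$, and these vertices contribute at least $jd/2$. If $j\ge\sigma$, then $\Delta\ge\sigma d/2$.

If $j<\sigma$, then $G_1$ is $t$-reducible for some $t\le k/2-1$, with a kernel $Z\supseteq Y$. So $t\le m-1$ and $d-t\ge w-q>w/2$. At most $d|Z\setminus Y|$ edges inside $Z$ meet $X$, and at most $t(\sigma+t-j)$ edges of $G_1$ are not inside $Z$. Hence
$$\Delta\ge(d-t)(\sigma+t-j)+jd/2.$$
This is at least $\sigma d/2$ if $t\le d/2$, and at least $(\sigma+d/2)w/2$ otherwise. Since $w\le3h/4$ and $h$ is large, each of these bounds contradicts \eqref{e4}. \qed

\section{Proof of Theorem \ref{main} and Corollary \ref{con}}

Observation \ref{lower} gives the lower bounds. Case (ii), including the minimum degree statement, follows from Theorem \ref{stab} with $b=t$. It covers case (i) unless $P_3$ is a component of $F$.

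So we fix $t$, let $k$ be large in terms of $t$, and assume that either $t=1$ and $P_3$ is a component, or $t\ge2$ and $n-k$ is large in terms of $t$. We enlarge $k_0$ to cover $t=1$. All implicit constants depend only on $t$. Suppose that $G$ is $t$-connected and $F$-free, with $e(G)>\max\{e(H_t),e(H_d)\}$.

If $f(i)>s(n)$ for some $i\le10t$, then \eqref{e1} gives
\begin{equation}\label{e7}
\sigma\le\frac{(k-h)^2}{2h}+O(1)\le\frac{2k}3+O(1),
\end{equation}
and this implies $f(10t)<\binom{k-2t-1}2\le e(H_t)$. So in any case $e(G)>f(10t)$. By Theorem \ref{stab}, $G$ is $i$-reducible for some $i<10t$. In particular \eqref{e7} holds, and the kernel has $O(k)$ non-adjacent pairs. Remove from the kernel the $O(1)$ vertices with more than $k/10$ non-neighbours in it. This leaves a set $Z'$ of size $k-r'$, where $r'=O(1)$.

Let $L$ be a constant much larger than $t$ and $r'$. Let $Z\supseteq Z'$ be the set of vertices with at least $L$ neighbours in $Z'$, and put $X=V(G)\setminus Z$ and $r=k-|Z|\le r'$. For $D\subseteq X$, let $e^*(D)$ be the number of edges meeting $D$.

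A \emph{system} is a family of disjoint paths in $G$, with at most $L/10$ vertices in all, in which each path has one of three roles:
\begin{itemize}
\item a copy of a component of $F$, with different paths assigned to different components;
\item a \emph{link}, with both ends in $Z$;
\item a \emph{tail}, with one end in $Z$. At most two tails are allowed.
\end{itemize}
Its \emph{weight} is the number of its vertices in $X$. All families built below have order bounded in terms of $r'$ and $t$, so the restriction to $L/10$ vertices will hold automatically.

\medskip\noindent{\bf Claim 1.} \emph{We have $r\ge1$, and every system has weight less than $r$. Also $G[X]$ is $P_{2r}$-free.}

Take a system of weight at least $r$. If $r\le0$, take the empty system and keep only $r'$ vertices of $Z\setminus Z'$. Regard the unused vertices of $Z\setminus Z'$ as one-vertex links. Extend the links and tails to new vertices of $Z'$ at all their ends in $Z\setminus Z'$. Any two vertices of $Z'$ have at least $0.7k$ common neighbours in $Z'$, and $G[Z']$ stays Hamilton-connected after $O(1)$ vertices are deleted. So the links, the tails and the unused vertices of $Z'$ can be joined into one path. This path and the copies of components cover at least $k$ vertices, so $F\subseteq G$, a contradiction. Finally, a $P_{2r}$ in $G[X]$ and a shortest path from it to $Z$ would contain a tail of weight $r$.

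\medskip
Let $J$ be a constant much larger than $L$. A \emph{flower} consists of $J$ disjoint connected sets $D\subseteq X$, called \emph{petals}, and a set $T$ disjoint from them with $|T|\le5r$, such that either
\begin{itemize}
\item[(I)] $N(D)=T$ for all petals, or
\item[(II)] $N(D)=T\cup\{z_D\}$ for all petals, where the $z_D\in Z\setminus T$ are distinct.
\end{itemize}
Write $j=|N(D)|$. Since $G$ is $t$-connected, $j\ge t$.

\medskip\noindent{\bf Claim 2.} \emph{Let $\omega(D)=|D|$, or let $\omega(D)=e^*(D)-\tau|D|$ with $\tau\ge0$. If $\omega(X)$ exceeds a sufficiently large constant, there is a flower all of whose petals have $\omega(D)>0$.}

Take a depth-first search forest of $G[X]$ and add a formal common root. Its depth is less than $2r$, and each edge of $G[X]$ joins a vertex to an ancestor. Charge every edge meeting $X$ to its deepest end in $X$. Each vertex receives $O(1)$ edges. Thus on $X$, and on the set formed by a vertex and its descendants, $\omega$ is a sum of vertex weights bounded above by a constant. If every node had boundedly many child subtrees of positive weight, $\omega(X)$ would be bounded. So some node has as many such subtrees as we wish. Their neighbours lie in $Z\cup S$, where $S$ is the set of their common ancestors in $X$ and $|S|<2r$.

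Let $W$ be the vertex set of a maximal family of disjoint links with nonempty interior contained in $X$. By Claim 1, $|W|<3r$. A subtree avoiding $W$ has at most one neighbour in $Z\setminus W$. The pigeonhole principle now gives a flower.

\medskip\noindent{\bf Claim 3.} \emph{Suppose that in a flower every vertex of each petal starts a path of order $\lambda$ in that petal. In type {\rm(I)} there are systems of weight at least $j+\nu(j)$ and at least $j-1+\nu(j-1)+\lambda$, each with at most one tail. In type {\rm(II)} there is a system of weight at least $2j-1+\lambda$, and at least $2j+\lambda$ if $P_3$ is a component of $F$.}

In type (I), form a path alternately through $l+1$ petals and $l$ vertices of $T$, and keep its first $2l+1$ vertices. This is a copy of $P_{2l+1}$ of weight at least $l+1$. Do this for the $\nu(j)$, or the $\nu(j-1)$, shortest odd components. Suppose that $i\ge1$ vertices of $T$ are left, as always happens in the second case. We arrange that they include the first vertex of a shortest path from $T$ to $Z$; this path avoids the petals. Starting from $Z$, follow that path and continue alternately through the $i$ vertices and $i$ new petals. This gives a tail of weight at least $i-1+\lambda$, and both bounds follow.

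In type (II), each of the $j-1$ vertices of $T$ lies on a link through two petals. Two more petals give tails of weights $1$ and $\lambda$. A further petal $D$ gives a $P_3$ with middle vertex $z_D$ and one end in $D$.

\medskip\noindent{\bf Claim 4.} \emph{If $\tau\le r$ is a positive integer with $\tau+\nu(\tau)\ge r$, then $e^*(X)\le\tau|X|+O(1)$.}

Otherwise there is a flower with $e^*(D)>\tau|D|$ for all petals. We find a system of weight at least $\tau+\nu(\tau)$, contrary to Claim 1. Note that $\nu(\tau)\le\tau$. If $j\ge\tau$, use Claim 3 with $\lambda=1$.

If $j<\tau$, each petal $D$ spans more than $(\tau-j)|D|$ edges. It therefore contains a cycle of length at least $\lambda=2(\tau-j)+1$, and Claim 3 applies with this $\lambda$. In type (II) we get weight $2\tau$. In type (I) we get $\tau+\nu(j-1)+(\tau-j)$, which suffices unless $\nu$ increases at each of $j,\dots,\tau$. In that event it increases at both $\tau-1$ and $\tau$, so $l_{\nu(\tau)}=1$ and $F$ has at least $\tau$ components $P_3$. Placing these in $\tau$ petals gives weight $3\tau$.

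\medskip\noindent{\bf Claim 5.} \emph{$r\le\rho$.}

Suppose that $r=\rho+x$ with $x\ge1$. For $\tau$ as in Claim 4, since $|X|=\sigma+O(1)$,
$$0<e(G)-e(H_t)\le-xk+(\tau-t)\sigma+O(1).$$
If $\sigma\le0.49k$, the choice $\tau=t+x+1$ gives a contradiction. Otherwise \eqref{e7} gives $h<0.39k$. Every component order $p\ne3$ satisfies $p\le2.5\lfloor p/2\rfloor$, so $F$ has at least $0.05k$ components $P_3$. Then $\nu(i)=i$ for all $i\le r$. We may therefore take $\tau=t+x$, which contradicts \eqref{e7}.

\medskip\noindent{\bf Claim 6.} \emph{We have $r=\rho$, and there is a set $T\subseteq Z$ of size $t$ such that every component $D$ of $G[X]$ has $N(D)=T$ and $|D|\le2$. If $t\ge2$, there are at least $J$ components.}

First let $t=1$, so that $\rho=3$ and $P_3$ is a component of $F$. Recall that $|X|\ge r$. An edge from $Z$ to $x\in X$ is a tail of weight one. If $|X|\ge2$, a second vertex of $X$ has a neighbour in $Z\cup\{x\}$. It gives a longer tail, a second tail or a $P_3$, and hence weight two. Thus $r=3$, and $G[X]$ is $P_3$-free. Suppose that two disjoint edges join $Z$ to $x,x'\in X$. A third vertex of $X$ has a neighbour in $Z\cup\{x,x'\}$. It extends one of the two tails, or turns one into a $P_3$, or forms a new $P_3$ with two unused vertices of $Z$. Each gives weight three. So one vertex meets all edges between $X$ and $Z$. It is in $Z$, since otherwise $G[X]$ would be connected and would contain $P_3$. The claim follows for $t=1$.

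Now let $t\ge2$. Since $|X|$ is large, there is a flower. If $P_3$ is not a component of $F$, then $\nu(t)\le t/2$ and $\rho\le2t$; in any case $\rho\le2t+1$. Hence Claims 1, 3 and 5 show that the flower has type (I), that $j=t$, and that $r=\rho$. Consider the system of weight $t+\nu(t)=r-1$ from Claim 3. A vertex of $T$ in $X$ would increase its weight, so $T\subseteq Z$. An edge from $X$ to $Z\setminus T$ would supply another tail, so there is none. By $t$-connectivity, $N(D)=T$ for every component $D$ of $G[X]$.

Suppose that $|D|\ge3$. At least two vertices of $D$ have neighbours in $T$, and one of them starts a $P_3$ in $D$. This gives a tail of weight three. The other $t-1$ vertices of $T$ add $t-1+\nu(t-1)$ as in Claim 3. The total is at least $\rho$, a contradiction. This proves Claim 6.

\medskip
By Claim 6, $e(G)\le\binom{k-\rho}2+t|X|+e(G[X])$. Since $e(G)>e(H_t)$, the number $\mu$ is finite and $G[X]$ has at least $\mu+1$ two-vertex components. If $t\ge2$, the two vertices of such a component each miss at most one vertex of $T$, and not the same one. So the whole component can be traversed between any two vertices of $T$. Consequently, for $i\le t$ and $g\le\min\{i+1,\mu+1\}$, we can use $i$ vertices of $T$ and $i+1$ components of $G[X]$ to build a path of order $2i+1+g$ and weight at least $i+1+g$. Write $\nu=\nu(t)$.

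\medskip\noindent{\bf Case 1.} $\nu=t$. Take a component of order $p\in\{3i+1,3i+2\}$ attaining the minimum in the definition of $\mu$. Build it with $g=\mu+1=p-2i-1$, so that its weight is at least $2i+1$. If $t\ge2$, the other $t-i$ vertices of $T$ are centres of copies of $P_3$, and the total weight is at least $2t+1=\rho$. If $t=1$, then $p\in\{2,4,5\}$. For $p=4,5$ the weight is already three, and for $p=2$ we add a tail. Only two components of $G[X]$ are needed here, and they exist since $|X|\ge3$.

\medskip\noindent{\bf Case 2.} $\nu=\nu(t-1)$. Build the $\nu$ shortest odd components as in Claim 3, and end the tail with a two-vertex component. The weight is at least $t+\nu+1=\rho$.

\medskip\noindent{\bf Case 3.} $\nu(t-1)<\nu<t$. Then $t=l_1+\dots+l_\nu$ and $l_\nu\ge2$. Build the $\nu-1$ shortest odd components as before. If $F$ has an even component of order $2i+2\le2l_\nu+2$, build it with $g=1$. Otherwise $\mu=1$, and we build $P_{2l_\nu+1}$ with $i=l_\nu-1$ and $g=2$. Put any remaining vertices of $T$ on a tail. The weight is at least $t+(\nu-1)+2=\rho$.

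\medskip
Each case contradicts Claim 1, and Theorem \ref{main} is proved. Corollary \ref{con} is case (i) with $e(H_1)$ and $e(H_d)$ written out. \qed

\section{Conclusion}

Corollary \ref{con} determines $ex_{con}(n,F)$ for all $n\ge k$ and all but finitely many linear forests. The graph $H_d$ is connected, so Theorems \ref{kop} and \ref{llp} leave only finitely many pairs $(n,F)$ undecided. We have not computed $k_0$, and we have not classified the extremal graphs. For $t\ge\max\{2,l_1\}$, our proof needs both $k$ and $n-k$ to be large in terms of $t$. We do not know whether these restrictions are necessary.

\begin{question}
Does $ex_t(n,F)=\max\{e(H_t),e(H_d)\}$ hold for every linear forest $F$, every $n\ge k$ and every $1\le t\le d$?
\end{question}

\end{document}
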